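\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Optimal geometrical diagnostic for purely kinetic k-essence dark energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The statefinder and $Om$ are known not to separate Dirac-Born-Infeld k-essence from $\Lambda$CDM at low redshift. We determine exactly how well any geometrical diagnostic can do, for every stable purely kinetic Lagrangian with non-positive pressure. For a survey of Hubble rates, of distances, or of supernova magnitudes at $z\le2.4$, with independent Gaussian errors, we find the most powerful test of the whole flat $\Lambda$CDM family and its exact power. The test is linear in the data, and the power formula holds for all such surveys if and only if $c_{\rm s}^2\ge0$. Among all surveys of given total effort, adaptive ones included, one with three redshifts is optimal. For Hubble rates the optimum is explicit. At the published Dirac-Born-Infeld parameters, a $1\sigma$ separation requires an aggregate precision of $1.8\times10^{-5}$ at $z\le0.1$, whereas $0.34\%$ gives $3\sigma$ at $z\le2$.
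\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the Universe may be driven by a cosmological constant or by a dynamical field. One candidate of the second kind is k-essence, a scalar field with a non-canonical kinetic term \cite{Arm}. It is called purely kinetic when the Lagrangian does not depend on the field itself. The Dirac-Born-Infeld (DBI) choice $p=-V_0\sqrt{1-2X}$ realizes the Chaplygin gas \cite{Kam,Chim}.

Geometrical diagnostics aim to tell such models from $\Lambda$CDM by the expansion history alone. The best known are the statefinder \cite{SF} and $Om$ \cite{Om},
\begin{equation}
r=\frac{\dddot a}{aH^3},\quad s=\frac{r-1}{3(q-\frac12)},\quad
Om=\frac{H^2/H_0^2-1}{x^3-1},
\end{equation}
where $q$ is the deceleration parameter and $x=1+z$. Gao and Yang \cite{GY} found that neither separates DBI k-essence from $\Lambda$CDM at the $68.3\%$ level for $z\ll1$, and they asked for a new method.

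Later diagnostics include the three-point ratio $Om3$ \cite{Om3}, the statefinder hierarchy \cite{AS} and calibration-free tests with baryon acoustic oscillations (BAO) \cite{SN}. Li, Yang and Chen \cite{LYC} separated the present-day values of the two models by combining the fifth statefinder with the growth rate. Their comparison is between theoretical trajectories, without measurement errors. Survey redshifts have been optimized for Fisher-matrix and Bayesian figures of merit \cite{HT,Wat}, and a redshift of maximal significance has been found within the $w_0w_a$ parametrization \cite{Ish}. Likelihood-ratio distributions for supernovae have been studied at fixed matter density \cite{Sam}. These works do not determine the best that any diagnostic can achieve against the full $\Lambda$CDM family.

In this Letter we solve that problem for purely kinetic k-essence. A diagnostic estimated from data is a statistical test, so we look for the most powerful test and then for the best survey. The results are exact at any signal-to-noise ratio, with both $\Lambda$CDM parameters free.

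We draw on several ideas from statistics: the Neyman-Pearson lemma \cite{LR}, linear tests between convex hypotheses \cite{GJN}, sign counting \cite{Kar}, and the link between discriminating designs and uniform approximation \cite{AF,DT}. The obstacle here is that the $\Lambda$CDM predictions form a curved surface, not a convex set. Our main step is to show that stability places k-essence on the side of this surface where its curvature does no harm.

Section II recalls the model. Section III contains the optimal test, the optimal survey and the DBI application. Section IV gives conclusions.

\section{Brief review of k-essence}

We take a flat universe containing dust and k-essence, neglect radiation, and set $8\pi G=c=1$. A Lagrangian $p_{\rm k}(X)$ gives $\rho_{\rm k}=2X\,dp_{\rm k}/dX-p_{\rm k}$ and $c_{\rm s}^2=dp_{\rm k}/d\rho_{\rm k}$. Put
\begin{equation}
u=(1+z)^3,\qquad y(u)=H^2=(\rho_{\rm m}+\rho_{\rm k})/3 .
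\end{equation}
With a prime for $d/du$, energy conservation reads $u\rho_{\rm k}'=\rho_{\rm k}+p_{\rm k}$. Hence
\begin{align}
3uy'&=\rho_{\rm m}+\rho_{\rm k}+p_{\rm k},\qquad 3(y-uy')=-p_{\rm k},\nonumber\\
3u^2y''&=c_{\rm s}^2(\rho_{\rm k}+p_{\rm k})=\tfrac23(r-1)y .\label{ypp}
\end{align}
The relation between the signs of $c_{\rm s}^2$ and $r-1$ is known \cite{SF,LS}.

Throughout we assume that on the range $0\le z\le Z$ the function $y$ is $C^2$, $\rho_{\rm m}>0$, $\rho_{\rm k}+p_{\rm k}\ge0$ and $p_{\rm k}\le0$. Then $y$ increases and $y/u$ does not increase. We call the model \emph{stable} if $c_{\rm s}^2\ge0$ wherever $\rho_{\rm k}+p_{\rm k}>0$. By (\ref{ypp}), this says that $y$ is convex.

The DBI model is stable. It has \cite{GY}
\begin{equation}
\frac{y}{H_0^2}=\Omega_{\rm m0}u+(1-\Omega_{\rm m0})\sqrt{\frac{1+2k_0^2u^2}{1+2k_0^2}}\label{dbi}
\end{equation}
and $w_{\rm k}=-c_{\rm s}^2=-(1+2k_0^2u^2)^{-1}$.

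The flat $\Lambda$CDM family is
\begin{equation}
y_\Lambda=A+Bu,\qquad A,B\ge0,\quad A+B>0 .
\end{equation}
A member is \emph{interior} if $A,B>0$. The family is invariant under rescaling, so it absorbs an unknown sound horizon or absolute magnitude.

\section{Optimal diagnostic for kinetic k-essence dark energy}

\subsection{Observables}

Let $D$ be one of
\begin{equation}
D_H=\frac1H,\qquad D_M=\int_0^z\frac{dz'}{H(z')}\quad(z>0).
\end{equation}
The \emph{observable} $O$ is either $D$ or $\ln D$. The choice $\ln D_M$ describes supernova magnitudes, and in this case only we assume $Z\le2.4$.

Fix a reference $\Lambda$CDM model, marked by $*$. Define $\langle f\rangle(z)=f(z)$ when $D=D_H$, and
\begin{equation}
\langle f\rangle(z)=\frac1{D_{M*}(z)}\int_0^z\frac{f(z')\,dz'}{H_*(z')}
\end{equation}
when $D=D_M$. In both cases $D/D_*=\langle H_*/H\rangle$, and averaging preserves monotonicity and strict monotonicity. Let $v=D_*$ if $O=D$, and $v=1$ if $O=\ln D$.

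For an interior reference model put $\Omega=B_*u/y_*$ and $m=\langle\Omega\rangle$. Both increase strictly with $z$. Every $\Lambda$CDM model satisfies
\begin{equation}
\frac{H_*}{H_\Lambda}=\varphi(\Omega)\equiv\Big[\frac{A}{A_*}(1-\Omega)+\frac{B}{B_*}\Omega\Big]^{-1/2}.\label{phi}
\end{equation}
The first-order variations of $O_*$ within the family are therefore $v(b_0+b_1m)$, with $b_0,b_1$ arbitrary.

Call a continuous function \emph{one-humped} if the set where it is positive is an interval, possibly empty.

\begin{lemma}\label{hump}
If $f$ is one-humped, so is $\langle f\rangle$. For a stable model, $O-O_\Lambda$ is one-humped for every $\Lambda$CDM model.
\end{lemma}

\pf Suppose that $\int_0^zf\,dz'/H_*$ is positive at $z_1$, non-positive at $z_2$ and positive at $z_3$, where $z_1<z_2<z_3$. Then $f$ is positive somewhere in $(0,z_1)$, negative somewhere in $(z_1,z_2)$ and positive somewhere in $(z_2,z_3)$. This proves the first claim. For the second, take the given $\Lambda$CDM model as reference. The function $H_*/H-1$ is positive exactly where the concave function $y_*-y$ is positive, and its average has the sign of $O-O_*$. \done

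The next lemma says that $\Lambda$CDM models depart from one another in the opposite sense.

\begin{lemma}\label{conv}
For an interior reference model and every $\Lambda$CDM model, $(O_\Lambda-O_*)/v$ is a convex function of $m$.
\end{lemma}

\pf For $D_H$ and $\ln D_H$ this is the convexity of $\varphi$ and $\ln\varphi$.

For $D_M$, let $\ell$ be any affine function. Then $\ell(\Omega)-\varphi(\Omega)$ is one-humped, and so is its average $\ell(m)-\langle\varphi\rangle$. If $\langle\varphi\rangle$, as a function of $m$, rose above one of its chords, a slightly raised chord would contradict this.

For $O=\ln D_M$ we need three steps. A rescaling only adds a constant to $O$, so take $H^2=1+e^\tau u$. Let $\Omega$, $m$ and the averages refer to this $\tau$, and put $S=\langle\Omega^2\rangle$. Differentiation gives
\begin{equation}
O_\tau=-\tfrac12m,\qquad O_{\tau\tau}=\tfrac14(3S-m^2-2m).\label{tau}
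\end{equation}

\emph{Step 1: reduction.} It suffices to prove that, for each $\tau$ and with $z$ varying in $(0,2.4]$,
\begin{equation}
d^2S/dm^2\ge2/3 .\label{claim}
\end{equation}
Indeed, $O_{\tau\tau}$ is then convex in $m$. For $z_1<z_2<z_3$ put $\xi=O_1-O_3$ and $\eta=O_2-O_3$. By (\ref{tau}), $\xi_\tau>0$ and
\begin{equation}
\frac{d\eta}{d\xi}=\theta\equiv\frac{m_3-m_2}{m_3-m_1},\qquad
\frac{d^2\eta}{d\xi^2}=\frac{\eta_{\tau\tau}-\theta\xi_{\tau\tau}}{\xi_\tau^2}\le0 .\label{theta}
\end{equation}
The curve $\eta(\xi)$ thus lies below its tangent at the reference model. For $f=O_\Lambda-O_*$ this reads $f_2\le\theta_*f_1+(1-\theta_*)f_3$, which is the required convexity. Models with $AB=0$ follow by continuity.

\emph{Step 2: a pointwise bound.} Write $\partial=d/d\ln D_M$. From $\partial m=\Omega-m$ and $\partial S=\Omega^2-S$ we get
\begin{equation}
\frac{d^2S}{dm^2}=\partial\Omega\,\frac{\langle W^2\rangle}{\langle W\rangle^3},\qquad W(z')=\Omega(z)-\Omega(z').
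\end{equation}
Fix $z$. Under the average, $\zeta=1-D_M(z')/D_M(z)$ is uniform on $[0,1]$. With $\omega(\zeta)=W/\partial\Omega\ge0$, inequality (\ref{claim}) becomes
\begin{equation}
\int_0^1\omega^2d\zeta\ge\frac23\Big(\int_0^1\omega\,d\zeta\Big)^3.\label{mom}
\end{equation}
We have $\omega(0)=0$ and $d\omega/d\zeta=\Gamma(z')/\Gamma(z)$, where
\[
\Gamma=\frac{d\Omega}{dD_M}=\frac{3\Omega(1-\Omega)H}{x},\quad
\frac{d\ln\Gamma}{d\ln x}=2-\frac92\Omega\ge-\frac52 .
\]
Hence $d\omega/d\zeta\le(x/x')^{5/2}$, with $x'=1+z'$.

The function $x^{3/2}/H$ increases. The fraction $\zeta$ of the distance accumulated beyond $z'$ is therefore at least its Einstein-de Sitter value:
\[
\zeta\ge\frac{(x/x')^{1/2}-1}{x^{1/2}-1}.
\]
For $z\le2.4$ we have $x^{1/2}-1<\gamma\equiv0.85$. It follows that $d\omega/d\zeta\le(1+\gamma\zeta)^5$, and so
\begin{equation}
\omega\le\bar\omega\equiv\frac{(1+\gamma\zeta)^6-1}{6\gamma}.
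\end{equation}

\emph{Step 3: proof of (\ref{mom}).} Since $1.595^7<26.27$ and $1.85^7<74.17$, integration gives
\[
\int_0^{0.7}\bar\omega\,d\zeta<0.7,\qquad\int_0^1\bar\omega\,d\zeta<\frac73 .
\]
Let $R(h)=\int_0^1\min(h,\omega)\,d\zeta$ for $h\ge0$. Then
\[
R(h)\le\min\{h,\ 0.7+0.3h,\ 7/3\}\le\sqrt h .
\]
The three entries give the last inequality for $h\le1$, $1\le h\le49/9$ and $h\ge49/9$, respectively. Since $dR/dh$ is the length of the set $\{\omega>h\}$,
\[
\int_0^1\omega^2d\zeta=\int2h\,dR\ge\int2R^2\,dR=\frac23R(\infty)^3 .
\]
This is (\ref{mom}). \done

\begin{lemma}\label{int}
Fit $\Lambda$CDM to a model, stable or not, by weighted least squares at finitely many redshifts or in a weighted maximum norm on a compact interval. A best fit exists. If its error is not zero, it is interior.
\end{lemma}

\pf The ratio $B/(A+B)$ ranges over a compact interval. An overall scale tending to zero or infinity is not optimal: either the error diverges, or $O_\Lambda=D_\Lambda\to0$, which is beaten by a small positive scale. So a minimizer $O_*$ exists.

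If $B_*=0$, then $D/D_*$ is non-increasing, and the allowed variations are $v(b_0-b_1\langle u\rangle)$ with $b_1\ge0$. If $A_*=0$, then $D/D_*$ is non-decreasing, and they are $v(b_0-b_1\langle1/u\rangle)$ with $b_1\ge0$. In either case take $b_1>0$ and make the variation vanish at a zero of $O-O_*$. If there is no zero, take $b_1=0$ and the appropriate sign of $b_0$. The variation then has the sign of the residual wherever the residual is nonzero, so it lowers the error. \done

\subsection{The best test for a given survey}

A survey returns $\hat O_i=O(z_i)+\sigma_iN_i$ at $z_1<\dots<z_n$, with independent standard normal $N_i$. A test has \emph{level} $\alpha\in(0,1)$ if it rejects with probability at most $\alpha$ under every $\Lambda$CDM model. Its \emph{power} is its rejection probability under the given k-essence model. Let $\Phi$ be the standard normal distribution function, $n_\alpha=\Phi^{-1}(1-\alpha)$, and
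\begin{equation}
\chi^2=\min_\Lambda\sum_i\frac{[O(z_i)-O_\Lambda(z_i)]^2}{\sigma_i^2}.
\end{equation}

\begin{theorem}\label{T1}
(a) For a stable model, the largest power of any level-$\alpha$ test is exactly $\Phi(\chi-n_\alpha)$. If $\chi>0$ and $O_*$ is a best fit, this power is attained by rejecting when $T>n_\alpha$, where
\begin{equation}
T=\sum_ig_i[\hat O_i-O_*(z_i)],\quad g_i=\frac{O(z_i)-O_*(z_i)}{\chi\,\sigma_i^2}.\label{T}
\end{equation}
(b) For a model that is not stable, there is a three-redshift survey of $D_H$ whose largest power is strictly below $\Phi(\chi-n_\alpha)$.
\end{theorem}

\pf The case $\chi=0$ is trivial. Otherwise $T$ is Gaussian with unit variance. Its mean is $0$ under $O_*$ and $\chi$ under k-essence. By the Neyman-Pearson lemma, $T>n_\alpha$ is the most powerful test of the single model $O_*$, and it is unique up to null sets. So no level-$\alpha$ test has power above $\Phi(\chi-n_\alpha)$. By Lemma \ref{int} the best fit is interior, whence
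\begin{equation}
\sum_ig_iv_i=\sum_ig_iv_im_i=0 .\label{normal}
\end{equation}

(a) We must show that $T$ has non-positive mean under every other $\Lambda$CDM model. The set $J=\{i:g_i>0\}$ is nonempty by (\ref{normal}), and it consists of consecutive indices by Lemma \ref{hump}. The function $f=(O_\Lambda-O_*)/v$ is convex in $m$ by Lemma \ref{conv}. Let $\ell$ be its secant through the two end points of $J$. If $J$ has one element, use that point and a neighbour. Then $f_i\le\ell(m_i)$ on $J$ and $f_i\ge\ell(m_i)$ elsewhere. Using (\ref{normal}),
\begin{equation}
{\rm E}_\Lambda T=\sum_ig_iv_i\,[f_i-\ell(m_i)]\le0 ,
\end{equation}
because every term is non-positive.

(b) Choose three redshifts in an interval where $y''<0$. Then $\chi>0$. By (\ref{normal}), $(g_iv_i)$ is a nonzero multiple of $(\theta,-1,1-\theta)$, with $\theta$ as in (\ref{theta}). A negative multiple would mean that $y>y_*$ at the outer points and $y<y_*$ at the middle one, contrary to concavity. So the multiple is positive.

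When $A/A_*\neq B/B_*$, the function (\ref{phi}) is strictly convex, and hence ${\rm E}_\Lambda T>0$. The Neyman-Pearson test therefore does not have level $\alpha$. The level-$\alpha$ tests form a weak-$*$ compact set, so their largest power is attained. By uniqueness it is strictly smaller than $\Phi(\chi-n_\alpha)$. \done

Thus the usual forecast of ``$\sqrt{\Delta\chi^2}$ standard deviations'' is exact for stable k-essence, with no linearization in the $\Lambda$CDM parameters. No estimator of $r$, $s$, $Om$, $Om3$ or a higher statefinder built from the same data can exceed it.

\subsection{The best survey}

Let $I$ be a compact redshift window and $\sigma(z)>0$ a continuous error profile. A measurement at $z\in I$ with effort $e$ has an independent Gaussian error of variance $\sigma(z)^2/e$. A \emph{strategy} makes a bounded number of measurements with total effort at most one. It may choose each redshift and effort after seeing the earlier results. Define
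\begin{equation}
\Delta=\min_\Lambda\max_{z\in I}\frac{|O(z)-O_\Lambda(z)|}{\sigma(z)} .
\end{equation}

\begin{theorem}\label{T2}
For a stable model, the largest power over all strategies and all level-$\alpha$ tests is $\Phi(\Delta-n_\alpha)$. It is attained by a linear test on three redshifts fixed in advance.
\end{theorem}

\pf We may assume $\Delta>0$. Let $O_*$ be a best uniform fit, which is interior by Lemma \ref{int}.

The upper bound is the adaptive composition property of Gaussian measurements \cite{ST}, whose short proof we include. In units of its error, the $j$th measurement has means under $O$ and $O_*$ that differ by a number $d_j$ determined by earlier data, and $\sum d_j^2\le\Delta^2$. Append one fictitious measurement so that the sum equals $\Delta^2$. This cannot reduce the best power.

Under $O_*$ the log-likelihood ratio is $U-\Delta^2/2$, where $U=\sum d_jN_j$. Successive conditioning gives ${\rm E}\,e^{tU-t^2\Delta^2/2}=1$ for all real $t$. So $U$ is Gaussian with mean zero and variance $\Delta^2$, and the Neyman-Pearson lemma bounds the power by $\Phi(\Delta-n_\alpha)$.

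For attainment, let $E_\pm$ be the closed sets on which $O-O_*=\pm\Delta\sigma$. Both are nonempty, since otherwise a rescaling would improve the fit. By Lemma \ref{hump}, no point of $E_-$ lies between two points of $E_+$. If $E_-$ lay on only one side of $E_+$, some $z_0$ would separate them. One of the variations $\pm v[m-m(z_0)]$ would then have the sign of the residual on $E_+\cup E_-$ and would lower the maximum. Hence there are $z_1<z_2<z_3$ with $z_1,z_3\in E_-$ and $z_2\in E_+$.

With $\theta$ as in (\ref{theta}), take
\[
(g_1,g_2,g_3)\propto\Big(-\frac{\theta}{v_1},\ \frac1{v_2},\ -\frac{1-\theta}{v_3}\Big),
\]
normalized by $g_2>0$ and $\sum|g_i|\sigma(z_i)=1$. Spend effort $e_i=|g_i|\sigma(z_i)$ at $z_i$. The statistic $\sum g_i[\hat O_i-O_*(z_i)]$ then has unit variance. Its mean is $\Delta$ under k-essence, and by Lemma \ref{conv} it is non-positive under every $\Lambda$CDM model. \done

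\subsection{An explicit diagnostic}

Now measure $\ln H$ on $I=[z_1,z_3]$ with a constant $\sigma$, the aggregate fractional precision of the survey. For $u_2=\lambda u_1+(1-\lambda)u_3$ and $\lambda,\theta\in(0,1)$, define
\begin{equation}
K=\Big(\frac\lambda\theta\Big)^{\theta/2}\Big(\frac{1-\lambda}{1-\theta}\Big)^{(1-\theta)/2}\frac{H_1^{\theta}H_3^{1-\theta}}{H_2}.\label{K}
\end{equation}
Like $Om3$, this needs no calibration. Its logarithm is linear in the data. Let $L(u)$ be the chord of $y$ over the window, and put
\begin{equation}
\delta=\frac14\max_I\ln\frac{L}{y}.\label{delta}
\end{equation}

\begin{theorem}\label{T3}
For a stable model, $\Delta=\delta/\sigma$. If $\delta>0$, an optimal strategy is as follows. Take $u_2$ at the maximum in (\ref{delta}) and $\theta=\lambda y_1/L(u_2)$. Divide the effort among $z_1,z_2,z_3$ as $\theta/2$, $1/2$, $(1-\theta)/2$. Reject $\Lambda$CDM if $\ln\hat K>2\sigma n_\alpha$.
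\end{theorem}

\pf Since $y$ increases and $y/u$ does not, $L$ has non-negative slope and intercept. Thus $y_*=e^{-2\delta}L$ is a $\Lambda$CDM model. From $e^{-4\delta}L\le y\le L$ we get
\begin{equation}
|\ln H-\ln H_*|\le\delta\quad\text{on }I,\label{band}
\end{equation}
so $\Delta\le\delta/\sigma$.

Every $\Lambda$CDM model has $y_2=\lambda y_1+(1-\lambda)y_3$. The weighted inequality of arithmetic and geometric means then gives $K\le1$, for any $\theta$. With the stated $\theta$, the k-essence model has $K=\sqrt{L(u_2)/y_2}=e^{2\delta}$. The variance of $\ln\hat K$ is $[2\theta+2+2(1-\theta)]\sigma^2=4\sigma^2$. The test therefore has level $\alpha$ and power $\Phi(\delta/\sigma-n_\alpha)$. Theorem \ref{T2} now gives $\Delta=\delta/\sigma$. \done

For $I=[0,Z]$ the limit extends to other geometrical probes.

\begin{corollary}\label{C1}
Allow a strategy to measure, with the same $\sigma$, the logarithm of any positive functional of $1/H$ on $[0,Z]$ that is monotone and homogeneous of degree one. The largest power is still $\Phi(\delta/\sigma-n_\alpha)$. For a fixed set of such logarithms with arbitrary Gaussian covariance $C$, the power is at most
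\[
\Phi\Big(\delta\,\big[\textstyle\sum_{ij}|(C^{-1})_{ij}|\big]^{1/2}-n_\alpha\Big).
\]
\end{corollary}

\pf By (\ref{band}), each logarithm differs from its value under $H_*$ by at most $\delta$. Apply the upper-bound arguments of Theorems \ref{T2} and \ref{T1}. \done

Examples are luminosity, angular-diameter and volume-averaged BAO distances, and lookback times.

The optimal $u_2$ depends on the Lagrangian, but little is lost without that knowledge.

\begin{corollary}\label{C2}
Take $\theta=1/2$ and $\lambda=H_3^2/(H_1^2+H_3^2)$, using the model's end-point ratio $H_3/H_1$. For every stable model with this ratio, the resulting test has power $\Phi(\tilde\delta/\sigma-n_\alpha)$, where
\begin{equation}
\tilde\delta\ge-\frac14\ln\frac{1+e^{-4\delta}}2=\frac\delta2+O(\delta^2).
\end{equation}
\end{corollary}

\pf Use $\vartheta=\lambda y_1/L(u)\in[0,1]$ as a coordinate on the window, where $u=\lambda u_1+(1-\lambda)u_3$. For affine $\ell$, the ratio $\ell/L$ is affine in $\vartheta$. Since $y$ is the supremum of its tangents, $1-y/L$ is concave in $\vartheta$. It vanishes at both ends, so its value at $\vartheta=1/2$ is at least half of its maximum $1-e^{-4\delta}$. At that point $K=\sqrt{L/y}\equiv e^{2\tilde\delta}$. \done

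We can now see why discrimination fails at low redshift. For $I=[0,Z]$, Eqs.~(\ref{ypp}) and (\ref{delta}) give
\begin{equation}
\delta=\tfrac1{16}(r_0-1)Z^2+o(Z^2).\label{low}
\end{equation}
If also $c_{\rm s}^2\le1$, then $u\rho_{\rm k}''=c_{\rm s}^2\rho_{\rm k}'\le\rho_{\rm k}'$. So $\rho_{\rm k}'/u$ does not increase, and $y''\le\rho_{\rm k}'(1)/3$. Using $L-y\le(u_3-1)^2\max y''/8$ and $y\ge H_0^2$, we obtain for every $Z$
\begin{equation}
\delta\le\tfrac1{32}(1+w_{\rm k0})(1-\Omega_{\rm m0})\,[(1+Z)^3-1]^2 .\label{causal}
\end{equation}
By (\ref{low}), the constant is sharp as $Z\to0$ when $c_{\rm s}^2=1$. The failure observed in Ref.~\cite{GY} is therefore shared by all geometrical diagnostics and by all stable subluminal models with $w_{\rm k0}$ near $-1$.

For the DBI model with $k_0>0$, $\delta$ has a closed form. Put
\[
t=\sqrt2\,k_0u,\qquad\kappa=\frac{\Omega_{\rm m0}\sqrt{1+2k_0^2}}{\sqrt2\,k_0(1-\Omega_{\rm m0})}.
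\]
By (\ref{dbi}), $y$ is proportional to $\kappa t+\sqrt{1+t^2}$. The chord of this function is $P+Qt$, with
\begin{align}
Q&=\kappa+\frac{t_1+t_3}{\sqrt{1+t_1^2}+\sqrt{1+t_3^2}},\nonumber\\
P&=\sqrt{1+t_1^2}-(Q-\kappa)t_1 .
\end{align}
Let $\mu=e^{-4\delta}$. The line $\mu(P+Qt)$ is tangent to the curve at $t_2$, so
\[
(\mu P,\ \mu Q-\kappa)=(1,\ t_2)/\sqrt{1+t_2^2}.
\]
Thus $\mu$ solves $\mu^2P^2+(\mu Q-\kappa)^2=1$. The $\mu$-derivative of the left side is $2(P+Qt_2)/\sqrt{1+t_2^2}>0$, which selects the larger root:
\begin{equation}
e^{-4\delta}=\frac{\kappa Q+\sqrt{Q^2-P^2(\kappa^2-1)}}{P^2+Q^2},\quad t_2=\frac{\mu Q-\kappa}{\mu P}.\label{closed}
\end{equation}

On a fixed window $\delta=O(k_0^2)$, by (\ref{causal}). As $Z\to\infty$ with $z_1=0$, we have $Q\to\kappa+1$ and $P\to\sqrt{1+t_1^2}-t_1$. So $\delta$ increases to a finite limit, which for small $k_0$ is
\begin{equation}
\delta_\infty=\frac{\sqrt2\,k_0(1-\Omega_{\rm m0})}{4\,\Omega_{\rm m0}}+O(k_0^{3/2}).
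\end{equation}

Table \ref{tab} evaluates (\ref{closed}) at $\Omega_{\rm m0}=0.36$ and $k_0=0.067$ \cite{YG}. We use these older values only to compare with Refs.~\cite{GY,LYC}. At $z\le0.1$, no diagnostic reaches an expected $1\sigma$ separation unless $\sigma$ is about $1.8\times10^{-5}$ or smaller. At $z\le2$, the diagnostic $K$ reaches $3\sigma$ with $\sigma=0.34\%$, using $z=0$, $0.72$ and $2$.

\begin{table}
\caption{\label{tab}Optimal survey on $[0,Z]$ for the DBI model. The expected separation is $\delta/\sigma$ standard deviations. The last row is the limit of the radiation-free model.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$Z$ & $\delta$ & $z_2$ & $\theta$\\
\hline
$0.1$ & $1.8\times10^{-5}$ & $0.05$ & $0.49$\\
$0.5$ & $6.7\times10^{-4}$ & $0.26$ & $0.43$\\
$1$ & $3.3\times10^{-3}$ & $0.48$ & $0.37$\\
$2$ & $1.03\times10^{-2}$ & $0.72$ & $0.32$\\
$\infty$ & $1.75\times10^{-2}$ & $0.87$ & $0.30$
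\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions and discussions}

We have found the exact limit on geometrical discrimination between stable purely kinetic k-essence and flat $\Lambda$CDM, together with diagnostics that attain it. For a given survey the limit is $\Phi(\chi-n_\alpha)$, and stability is precisely the condition for this to be attainable in every survey. When the survey can be chosen, three redshifts suffice and adaptivity gains nothing.

This answers the question left in Ref.~\cite{GY} in both directions. At $z\ll1$ no new geometrical method can avoid the $Z^2$ suppression in (\ref{low}). On a wider window the diagnostic (\ref{K}) separates the models as soon as any method can. The proofs use only the monotonicity and convexity properties of $H^2(u)$, so they also cover other barotropic models satisfying the assumptions of Sec.~II, such as the generalized Chaplygin gas with non-negative sound speed squared.

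The results have definite limits. Attainment is proved for one observable at a time, with independent Gaussian errors and a common calibration. For correlated data we have only the upper bound of Corollary \ref{C1}. The restriction $z\le2.4$ for magnitudes is sufficient, and we do not claim that it is necessary. Allowing spatial curvature enlarges the null family, so the upper bounds remain valid but need not be attained. Finally, growth rates and external determinations of the matter density lie outside these bounds. At low redshift, any gain over (\ref{low}) must come from information of that kind.

\end{document}
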